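\documentclass[10pt,a4paper,oneside,final]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[final]{microtype}
\usepackage{amssymb,mathtools,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Dd}{\mathrm d}
\newcommand{\Hh}{\mathrm H}
\newcommand{\HH}{\mathcal H}
\newcommand{\Or}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[A short proof of the uniqueness of Poincar\'e duality models]
{A short proof of the uniqueness of differential Poincar\'e duality models}
\author{Claude}
\date{Autonomous unpublished manuscript}
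\begin{abstract}
We give a short proof of H\'ajek's theorem, conjectured by Lambrechts and
Stanley, that two weakly homotopy equivalent 1-connected differential
Poincar\'e duality algebras embed quasi-isomorphically into one connected
differential Poincar\'e duality algebra. The earlier proof adjoins acyclic
generators, degree by degree, until a Hodge decomposition exists. We replace
this process by a single square-zero extension and an application of the five
lemma. The construction is the same in odd and even degree, and it also yields
the theorem in positive characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Introduction}

Two differential Poincar\'e duality models of the same algebra need not be
isomorphic, but one may ask whether they map quasi-isomorphically into a third.
Lambrechts and Stanley showed that they do under connectivity hypotheses, which
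they conjectured to be superfluous~\cite[Section~7]{LS}. H\'ajek proved the
conjecture for 1-connected algebras in characteristic zero, first when
$\Hh^2=0$ or the degree is odd~\cite{HodgePaper} and then in
general~\cite{Hajek}. The purpose of this paper is to give a simpler proof,
which covers all degrees at once.

We use the terminology of~\cite{Hajek}. All commutative differential graded
algebras (CDGAs) are unital and non-negatively graded over a field~$\K$. As
in~\cite{LS}, elements of odd degree are required to square to zero, which is
automatic unless $\operatorname{char}\K=2$. An algebra $V$ is \emph{connected}
if $V^0=\K$, \emph{1-connected} if also $V^1=0$, and of \emph{finite type} if
each $V^k$ is finite-dimensional. An \emph{orientation} of degree~$n$ is a
linear form $\Or\colon V\to\K$ that is supported in degree~$n$, vanishes on
$\im\Dd$, and induces a nonzero form $\Or_*$ on~$\Hh(V)$. It defines the pairing
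\[
 \la v_1,v_2\ra\coloneqq\Or(v_1v_2).
\]
We call $(V,\Dd,\Or)$ an \emph{oriented Poincar\'e DGA} (\emph{oriented PDGA})
if the induced pairing on $\Hh(V)$ is perfect, that is, nondegenerate on a
finite-dimensional space. If the pairing on $V$ itself is perfect, we call it a
\emph{differential Poincar\'e duality algebra} (\emph{dPD algebra}). Remembering
only $\Or_*$ gives a \emph{PDGA}. Morphisms of PDGAs must respect~$\Or_*$, and
\emph{weak homotopy equivalence} of PDGAs is the equivalence relation generated
by PDGA quasi-isomorphisms.

\begin{theorem}\label{Thm:Uniqueness}
Let $\K$ be any field. If two 1-connected dPD algebras $(V,\Dd,\Or)$ and
$(V',\Dd',\Or')$ of degree $n\ge0$ over $\K$ are weakly homotopy equivalent as
PDGAs, then there exist a connected dPD algebra $(V'',\Dd'',\Or'')$ and
injective PDGA quasi-isomorphisms
\[
\begin{tikzcd}[row sep=small,column sep=small]
& V'' &\\
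V\arrow[hook]{ur}{\iota} && V'\arrow[hook',swap]{ul}{\iota'}
\end{tikzcd}
\]
with $\Or''\circ\iota=\Or$ and $\Or''\circ\iota'=\Or'$.
\end{theorem}

\begin{corollary}\label{Cor:Unoriented}
Two 1-connected dPD algebras that are joined by a zig-zag of CDGA
quasi-isomorphisms, regardless of orientations, embed quasi-isomorphically into
a common connected dPD algebra.
\end{corollary}

\begin{proof}
Carry $\Or'_*$ along the zig-zag. Since $\Hh^n(V)$ is a line, it arrives as a
nonzero multiple of~$\Or_*$. After rescaling $\Or$,
Theorem~\ref{Thm:Uniqueness} applies.
\end{proof}

In characteristic zero, these statements are~\cite[Theorem~1.1 and
Corollary~1.2]{Hajek}. The proof there starts, as in~\cite{LS}, from a connected
PDGA $D$ of finite type into which both $V$ and $V'$ map. The main work is to
map $D$ quasi-isomorphically to a dPD algebra. For this, H\'ajek chooses a
pre-Hodge decomposition, adjoins acyclic pairs of generators, extends the
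orientation to them, and corrects the decomposition by a Hodge twist. This is
done first in the middle degree~\cite[Proposition~2.1]{Hajek} and then
inductively in the higher degrees (\cite[Proposition~4.13]{HodgePaper},
shortened in~\cite[Remark~2.2]{Hajek}). Once a Hodge decomposition exists, the
degenerate subspace is acyclic and can be divided out.

We keep the algebra $D$ and replace all of these extension steps by
Proposition~\ref{Prop:Extension}. We cut off the upper half of $D$ by a
dg-ideal~$J$ and form the square-zero extension $D\oplus M$, where $M$ is the
shifted dual of~$D/J$. This extension changes the cohomology, but its degenerate
subspace can be written down explicitly. Dividing by it has the effect of
replacing the part of $D$ above the middle degree by~$M$, and Poincar\'e duality
on $\Hh(D)$ says exactly that this replacement is a quasi-isomorphism. There are
no free generators, Hodge decompositions or inductions in this argument.

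The ingredients have the following origins. The algebra $D$ and the quotient by
the degenerate subspace come from~\cite{LS}. For even $n$ we need a condition in
the middle degree. It is a weaker form of the adaptedness condition
in~\cite[Proposition~2.1]{Hajek}, and we verify it by a variant of one half of
the proof of~\cite[Lemma~3.1]{Hajek}. The square-zero extension of a CDGA by its
shifted dual is a known construction; see~\cite{Lambrechts,MSZ}, and
\cite[Section~4]{GMR} for nondegenerate quotients of square-zero extensions in
another context. The closest precedent for our use of it
is~\cite[Section~6]{CLS}, where a Poincar\'e duality space that retracts
rationally onto its half-skeleton is modelled by the direct sum of an algebra
and its shifted dual. Our model is an extension that need not split, so no
retraction is required.

Sections~\ref{Sec:Extension} and~\ref{Sec:Uniqueness} contain the whole proof in
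characteristic zero. They use no result of~\cite{LS,HodgePaper,Hajek}, only three
textbook facts on Sullivan algebras. Section~\ref{Sec:Characteristic} is needed
only for positive characteristic, which was left open
in~\cite[Remark~3.2]{Hajek}.

\section{Extension by the dual of the lower half}\label{Sec:Extension}

The \emph{degenerate subspace} of an oriented CDGA consists of the elements
perpendicular to the whole algebra. It is a dg-ideal because
$\la xy,z\ra=\la x,yz\ra$ and $\la\Dd x,y\ra=\pm\la x,\Dd y\ra$, and it lies in
the kernel of the orientation. The quotient by it is therefore an oriented CDGA
with a nondegenerate pairing.

\begin{proposition}\label{Prop:Extension}
Let $(A,\Dd,\Or)$ be a connected oriented PDGA of degree $n\ge3$ of finite type
over any field. If $n=2m$ is even, suppose that $(\im\Dd)^m$ has a complement
$\HH$ in $(\ker\Dd)^m$ such that the span $A^1\HH$ of all products satisfies
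\begin{equation}\label{Eq:Adapted}
 A^1\HH\cap\im\Dd=0.
\end{equation}
Then there are a connected dPD algebra $P$ and a quasi-isomorphism of CDGAs
$f\colon A\to P$ that preserves the chain-level orientation.
\end{proposition}

\begin{proof}
Put $m\coloneqq\lfloor n/2\rfloor$, and put $\HH\coloneqq0$ if $n$ is odd.
By~\eqref{Eq:Adapted}, we can write $A^{m+1}=\Dd A^m\oplus T$ with
$A^1\HH\subset T$. Set
\[
 I\coloneqq T\oplus A^{\ge m+2},\qquad J\coloneqq\HH\oplus I.
\]
Both are dg-ideals, since $A^0=\K$, $A^1\HH\subset T$ and $\Dd\HH=0$. Each class
in $\Hh^{m+1}(A)$ has exactly one representative in $T$, and
$\Dd T=\Dd A^{m+1}$. Hence the inclusions identify $\Hh(I)$ with
$\Hh^{>n/2}(A)$ and $\Hh(J)=\HH\oplus\Hh(I)$ with $\Hh^{\ge n/2}(A)$. By the long
exact sequence of $J\subset A$, the natural maps are thus isomorphisms
\begin{equation}\label{Eq:Halves}
 \Hh(I)\xrightarrow{\ \cong\ }\Hh^{>n/2}(A),\qquad
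 \Hh^{<n/2}(A)\xrightarrow{\ \cong\ }\Hh(A/J).
\end{equation}
Moreover, $I\perp J$ for degree reasons, and the pairing on $\HH$ is
nondegenerate by Poincar\'e duality on~$\Hh(A)$. Therefore
\begin{equation}\label{Eq:Perp}
 J\cap J^\perp=I.
\end{equation}

Let $M$ be the space of linear forms on $A$ that vanish on~$J$, graded by
$M^k\coloneqq\bigl((A/J)^{n-k}\bigr)^*$. Since $J$ is a dg-ideal, the formulas
\[
 (\phi a)(b)\coloneqq\phi(ab),\qquad
 (\Dd\phi)(b)\coloneqq(-1)^{k+1}\phi(\Dd b)
 \qquad(\phi\in M^k,\ a,b\in A)
\]
make $M$ a dg-module over~$A$. The quotient $A/J$ lives in degrees at most
$m+1\le n-1$, so $M$ is finite-dimensional and lives in positive degrees.
Consider the square-zero extension
\[
 \hat A\coloneqq A\oplus M,\qquad
 \hat\Or(a+\phi)\coloneqq\Or(a)+\phi(1),
\]
in which $M\cdot M=0$ and $a\phi=(-1)^{\deg a\deg\phi}\phi a$. This is a
connected CDGA, and $\hat\Or$ is an orientation extending $\Or$ because
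$(\Dd\phi)(1)=\pm\phi(\Dd1)=0$.

We compute the degenerate subspace $R$ of~$\hat A$. For $a\in A$, let
$\theta(a)$ be the linear form $b\mapsto\Or(ab)$. For $a,b\in A$ and
$\phi,\psi\in M$, we have
\[
 \la\psi,a+\phi\ra=\psi(a),\qquad
 \la a+\phi,b\ra=\theta(a)(b)+\phi(b).
\]
So $a+\phi\in R$ if and only if $a\in J$ and $\phi=-\theta(a)$. Since
$\theta(a)\in M$ means $a\in J^\perp$, equation~\eqref{Eq:Perp} gives
\[
 R=\{a-\theta(a)\mid a\in I\}.
\]

Let $P\coloneqq\hat A/R$, and let $f\colon A\to\hat A\to P$ be the natural CDGA
morphism, which preserves the orientation. The description of $R$ gives a
commutative diagram of cochain complexes with exact rows
\[
\begin{tikzcd}
 0\arrow{r} & I\arrow{r}\arrow{d}{\theta} & A\arrow{r}\arrow{d}{f}
   & A/I\arrow{r}\arrow[equal]{d} & 0\\
 0\arrow{r} & M\arrow{r} & P\arrow{r} & A/I\arrow{r} & 0.
\end{tikzcd}
\]
By the bottom row, $P$ is connected and finite-dimensional. Its pairing is
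nondegenerate by construction, so $P$ is a dPD algebra. Finally, consider
\[
 \theta_*\colon\Hh^k(I)\longrightarrow\Hh^k(M)=\Hh^{n-k}(A/J)^*.
\]
By~\eqref{Eq:Halves}, both sides vanish for $k\le n/2$, and for $k>n/2$ this map
is the Poincar\'e duality isomorphism $\Hh^k(A)\to\Hh^{n-k}(A)^*$. Thus $\theta$
is a quasi-isomorphism, and so is $f$ by the five lemma.
\end{proof}

\begin{remark}[Existence of models]
Condition~\eqref{Eq:Adapted} is vacuous when $A^1=0$. Also, $f$ is bijective in
degrees below $n/2-1$, where $I$ and $M$ vanish. For $n\ge5$, the proposition
therefore turns every 1-connected PDGA of finite type, such as a 1-connected
minimal model of a PDGA, into a 1-connected dPD algebra. This is the main step
in the existence theorem~\cite[Theorem~1.1]{LS} and in its
refinement~\cite[Proposition~5.5]{CLS}.
\end{remark}

\section{Proof of uniqueness}\label{Sec:Uniqueness}

Let $V,V'$ be as in Theorem~\ref{Thm:Uniqueness}. If $n\le2$, then both are
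concentrated in degrees $0$ and~$2$, so their differentials vanish. The zig-zag
then induces an oriented isomorphism $V=\Hh(V)\cong\Hh(V')=V'$, and we take
$V''=V'$. From now on, let $n\ge3$.

\begin{lemma}\label{Lem:Target}
There are a connected PDGA $D$ of finite type and PDGA quasi-isomorphisms
$j\colon V\to D$ and $j'\colon V'\to D$ such that $D=V\otimes F$ as a graded
algebra for some connected graded algebra~$F$, with $j(v)=v\otimes1$.
\end{lemma}

In characteristic zero, we follow the construction in~\cite{LS,Hajek}. It rests
on the following standard facts.
\begin{enumerate}
\item[(S1)] A CDGA with 1-connected cohomology of finite type has a minimal
Sullivan model $\Lambda U$ with $U=U^{\ge2}$ of finite type. Morphisms out of
$\Lambda U$ lift through quasi-isomorphisms up to homotopy, and homotopic
morphisms agree on cohomology~\cite[Propositions~12.2, 12.8 and~12.9]{FHT}.
\item[(S2)] The multiplication of such a $\Lambda U$ extends to a
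quasi-isomorphism $\Lambda U\otimes\Lambda U\otimes\Lambda(sU)\to\Lambda U$ from
a relative Sullivan algebra over $\Lambda U\otimes\Lambda U$, where
$(sU)^k=U^{k+1}$~\cite[Example~2.48]{FOT}; see also~\cite[Section~2.3]{Menichi}.
\item[(S3)] If $B\otimes\Lambda W$ is a relative Sullivan algebra and $B\to B'$
is a quasi-isomorphism, then so is the base change
$B\otimes\Lambda W\to B'\otimes\Lambda W$~\cite[Lemma~14.2]{FHT}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{Lem:Target} in characteristic zero]
By (S1), we can carry a minimal model $C=\Lambda U$ of $V$ along the zig-zag.
This gives PDGA quasi-isomorphisms $\rho\colon C\to V$ and
$\rho'\colon C\to V'$. Put $W\coloneqq sU$, and let
$C\otimes C\otimes\Lambda W\to C$ be as in~(S2).

The two inclusions of $C$ into $C\otimes C\otimes\Lambda W$ are sections of this
quasi-isomorphism, so they induce the same isomorphism on cohomology. By (S3),
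base change along $\rho\otimes\rho'$ gives a quasi-isomorphism
\[
 C\otimes C\otimes\Lambda W\longrightarrow
 D\coloneqq V\otimes V'\otimes\Lambda W.
\]
Hence the inclusions $j,j'$ of $V,V'$ into $D$ satisfy $j_*\rho_*=j'_*\rho'_*$,
and this map is an isomorphism. Orienting $\Hh(D)$ by means of it makes $j$ and
$j'$ PDGA quasi-isomorphisms.

Since $W$ is of finite type and lives in positive degrees, $D$ and
$F\coloneqq V'\otimes\Lambda W$ are connected and of finite type.
\end{proof}

Suppose that $n=2m$ is even. Choose a space $\HH\subset V^m$ of cocycles that
maps isomorphically onto $\Hh^m(V)\cong\Hh^m(D)$.

\begin{lemma}\label{Lem:Adapted}
The differential of $D$ is injective on $D^1\HH$. In particular,
$D^1\HH\cap\im\Dd=0$.
\end{lemma}

\begin{proof}
Since $V$ is 1-connected, $D^1=F^1$ and $D^2=V^2\oplus F^2$. Choose a basis
$a_\alpha$ of $F^1$ and write $\Dd a_\alpha=v_\alpha+b_\alpha$ with
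$v_\alpha\in V^2$ and $b_\alpha\in F^2$. The complex $D/V$ is acyclic and begins
with $0\to F^1\to F^2$, so the $b_\alpha$ are linearly independent. For
$h_\alpha\in\HH$, the component of $\Dd\bigl(\sum_\alpha h_\alpha a_\alpha\bigr)$
in $V^m\otimes F^2$ is $(-1)^m\sum_\alpha h_\alpha\otimes b_\alpha$. It vanishes
only if all $h_\alpha$ do.
\end{proof}

Now let $n\ge3$ have either parity, and lift the orientation of $\Hh(D)$ to a
chain-level orientation of~$D$. Proposition~\ref{Prop:Extension} applies to $D$,
by Lemma~\ref{Lem:Adapted} if $n$ is even. It gives a PDGA quasi-isomorphism
$f\colon D\to V''$ into a connected dPD algebra. Set $\iota\coloneqq f\circ j$
and $\iota'\coloneqq f\circ j'$. Every element of $V^n$ is closed because
$V^{n+1}=0$, so $\iota$ preserves the orientation on chain level. It therefore
preserves the nondegenerate pairing of $V$ and is injective. The same holds
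for~$\iota'$. This proves Theorem~\ref{Thm:Uniqueness} in characteristic zero.
\qed

\section{Positive characteristic}\label{Sec:Characteristic}

The characteristic was used only in the proof of Lemma~\ref{Lem:Target}. We now
prove that lemma over any field, without appealing to (S1)--(S3). Here
$\Lambda W$ is exterior on odd generators and polynomial on even ones. The next
lemma is the usual construction of a relative Sullivan model
(compare~\cite[Sections~12 and~14]{FHT}); we include the proof to show that it
works in every characteristic.

\begin{lemma}\label{Lem:Relative}
Let $g\colon B\to E$ be a morphism between CDGAs with 1-connected cohomology of
finite type, and suppose that $g_*$ is surjective. Then $g$ extends to a
quasi-isomorphism $B\otimes\Lambda W\to E$, where $W=W^{\ge1}$ is of finite type
and $\Dd W^k\subset B\otimes\Lambda(W^{<k})$. The base change
$B\otimes\Lambda W\to B'\otimes\Lambda W$ along any quasi-isomorphism $B\to B'$
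is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Starting from $B_0=B$ and $g_0=g$, we construct extensions
$g_k\colon B_k=B\otimes\Lambda(W^{\le k})\to E$ such that $\Hh(B_k)$ is of finite
type and $(g_k)_*$ is bijective in degrees at most $k+1$. Surjectivity holds in
all degrees because it holds for~$g_*$.

Let $k\ge1$, and choose cocycles $z_1,\dots,z_r\in B_{k-1}^{k+1}$ representing a
basis of the kernel of $(g_{k-1})_*$ in degree $k+1$. Let $W^k$ have the basis
$w_1,\dots,w_r$, put $\Dd w_i\coloneqq z_i$, and let $g_k(w_i)$ be a primitive of
$g_{k-1}(z_i)$. The filtration of $B_k$ by word length in $W^k$ is finite in each
degree, and its quotients are finite sums of shifted copies of~$B_{k-1}$. Hence
$\Hh(B_k)$ is of finite type.

The $z_i$ are exact in $B_k$. For injectivity of $(g_k)_*$ in degrees at most
$k+1$, it thus suffices to show that each cocycle $x\in B_k$ of such a degree is
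cohomologous to an element of~$B_{k-1}$. Write
\[
 x=b+\sum_ib_iw_i+\sum_{i<l}b_{il}w_iw_l\qquad(b,b_i,b_{il}\in B_{k-1}),
\]
where $\deg b_i\le1$, and the last sum occurs only for $k=1$, with
$\deg b_{il}=0$. The terms of $\Dd x$ that are quadratic in $W^k$ show that the
$b_{il}$ are closed, hence scalars. The coefficient of $w_l$ in $\Dd x$ gives
\[
 \Dd b_l+\sum_{i<l}b_{il}z_i-\sum_{i>l}b_{li}z_i=0.
\]
As the classes $[z_i]$ are linearly independent, all $b_{il}$ vanish and all
$b_i$ are closed. If $\deg b_i=0$, then the $b_i$ are scalars with
$\sum_ib_i[z_i]=0$, so they vanish. If $\deg b_i=1$, then $b_i=\Dd c_i$ with
$c_i\in B_{k-1}$ because $\Hh^1(B_{k-1})=0$, and
$x-\sum_i\Dd(c_iw_i)\in B_{k-1}$. This completes the induction, and the union of
the $g_k$ is the required quasi-isomorphism.

The same filtration and the five lemma show, by induction on $k$, that
$B_k\to B'\otimes_BB_k$ is a quasi-isomorphism. The last assertion follows by
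taking the union.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Target} over any field]
All PDGAs in this proof have cohomology isomorphic to~$\Hh(V)$. First consider
PDGA quasi-isomorphisms $X\leftarrow C\to X'$. Apply Lemma~\ref{Lem:Relative} to
the multiplication $C\otimes C\to C$, and change the base to $X\otimes X'$. The
second paragraph of the proof in characteristic zero then gives PDGA
quasi-isomorphisms
\[
 X\longrightarrow X\otimes X'\otimes\Lambda W\longleftarrow X'.
\]
So in any zig-zag we can replace $\leftarrow\,\rightarrow$ by
$\rightarrow\,\leftarrow$. Doing so repeatedly and composing arrows, we reduce
the given zig-zag to the form $V\to E\leftarrow V'$.

Now apply Lemma~\ref{Lem:Relative} to the product $V\otimes V'\to E$ of these two
maps. We obtain a quasi-isomorphism $D=V\otimes V'\otimes\Lambda W\to E$, with a
new space $W$, where $D$ is connected and of finite type. Pull back the
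cohomology orientation from $E$ to~$D$. The inclusions of $V$ and $V'$ into $D$
are then PDGA quasi-isomorphisms because their composites with $D\to E$ are, and
we take $F\coloneqq V'\otimes\Lambda W$.
\end{proof}

The rest of Section~\ref{Sec:Uniqueness} applies unchanged, so
Theorem~\ref{Thm:Uniqueness} holds over every field.

\begin{remark}[Characteristic two]
In characteristic two, a dPD algebra may have no quasi-isomorphic extension of
Hodge type~\cite[Remark~2.3]{Hajek}. This obstructs the method of~\cite{Hajek}
but not the present one, since Proposition~\ref{Prop:Extension} neither uses nor
produces a Hodge decomposition.
\end{remark}

\end{document}
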